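\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Ricci Flow Smoothing by Second Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Dai, Wei and Ye that the Ricci flow smooths metrics with bounded Ricci curvature and a lower bound on the conjugate radius. Harmonic coordinates and Moser iteration are replaced by a second variation along one curve and by Landau's inequality for functions of one variable. All constants are effective.
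\end{abstract}

\section{Introduction}

Many structure theorems in Riemannian geometry require bounded sectional curvature. To use them under a bound on the Ricci curvature alone, one tries to replace the given metric by a better one nearby. Dai, Wei and Ye \cite{DWY} showed that the Ricci flow achieves this as soon as the conjugate radius is bounded below, however collapsed the manifold may be.

Their proof lifts the flow to balls in the tangent spaces. There Anderson's harmonic radius estimate \cite{An}, which rests on a blow-up argument, elliptic regularity and the splitting theorem, bounds the initial Sobolev constant and the initial $L^p$ norm of the curvature. These bounds are propagated in time with the help of a covering argument, and Moser iteration makes them pointwise. The same scheme serves under more general hypotheses in \cite{CRX}.

Several other methods give related conclusions. Petersen, Wei and Ye \cite{PWY} smooth a larger class of metrics without the flow, again starting from harmonic coordinates. Huang, Kong, Rong and Xu \cite{HKRX} use Perelman's pseudolocality theorem to get a curvature bound of order $1/t$ under conditions on the universal cover. When a Ricci bound is assumed along the whole flow, the curvature has been estimated by Wang \cite{Wa} through compactness, by Kotschwar, Munteanu and Wang \cite{KMW} through iteration, and by Chen \cite{Ch} through Anderson's estimate. The purpose of this note is to show that the theorem of \cite{DWY} needs none of these tools.

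\medskip
\noindent{\bf Definition}. For $n\ge2$ and $r_0>0$, let $\mathcal M(n,r_0)$ be the class of closed Riemannian $n$-manifolds with $|\Ric|\le1$ and $\conj\ge r_0$. The last condition says that each $\exp_q$ is a local diffeomorphism on the open ball of radius $r_0$ about $0\in T_qM$.

\begin{theo}[Dai--Wei--Ye]\label{main}
There are positive constants $a(n)$ and $C(n)$ with the following property. Let $(M,g_0)\in\mathcal M(n,r_0)$ and $r=\min(1,r_0)$. Then the equation
\begin{equation}\label{rf}
\partial_t g=-2\Ric(g),\qquad g(0)=g_0
\end{equation}
has a unique smooth solution on $[0,T]$, where $T=a(n)r^2$, and for $0<t\le T$
\begin{align}
|g(t)-g_0|&\le 4t,\label{t1}\\
|\Rm(g(t))|&\le C(n)\,r^{-1}t^{-1/2},\label{t2}\\
|\Ric(g(t))|&\le 2.\label{t3}
\end{align}
\end{theo}

\noindent{\bf Remark}. The norm of a symmetric $2$-tensor may be read either as the tensor norm or as the largest absolute value of an eigenvalue, with the same choice in the hypothesis and the conclusion. We prove both versions. In (\ref{t1}) the norm may be taken with respect to $g_0$ or $g(t)$. Throughout, $\|S\|=\max_M|S|$.

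\medskip
The geometric consequences drawn in \cite{DWY} include the following, whose short deduction we recall in Section~\ref{s:app}.

\begin{coro}[Dai--Wei--Ye]\label{aflat}
There is $d(n)>0$ such that every manifold in $\mathcal M(n,r_0)$ of diameter at most $d(n)\min(1,r_0)$ is diffeomorphic to an infranilmanifold.
\end{coro}

Here is the plan of the proof. As in \cite{DWY}, we argue by continuity, and we keep the Ricci curvature bounded by keeping $\int\|\Rm\|\,dt$ small. The difference is that on an interval $[0,\tau]$ we estimate the curvature first at the \emph{final} time, and then work backward. No bound on the initial curvature tensor, in any norm, is needed.

At the scale $\sqrt\tau$, the metric $g(\tau)$ is almost Ricci flat and is close to $g_0$. Long geodesics of $g_0$ therefore almost minimize the $g(\tau)$-energy among nearby curves, and second variation shows that $\tau\|\Rm(\tau)\|$ is small. This step, carried out in Section~\ref{s:index}, is the only use of the conjugate radius. It is a quantitative version, for two metrics, of a classical fact: along a complete geodesic $\gamma$ without conjugate points, $\Ric\ge0$ forces $R(\cdot,\gamma')\gamma'=0$ (see \cite{Gre,EO} for this circle of ideas). It takes over the role of the splitting theorem in \cite{An}.

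To go backward, we interpolate between the bound on $\Ric$ and the standard bound on $\nabla^4\Rm$. This gives $|\partial_t\Rm|\le Ct^{-3/2}$, which integrates to the rate in (\ref{t2}). The idea that improved bounds on $\Ric$ and its derivatives let one carry a curvature bound backward in time appears in Bamler and Zhang \cite[Section 6]{BZ}, who build on \cite{Wa}.

\section{A weak index inequality}\label{s:index}

No flow occurs in this section. We consider two metrics $g$ and $h$ on a closed manifold $M^n$. Unless marked otherwise, norms, curvatures and the connection $\nabla$ are those of $g$. Nothing is assumed about the curvature of $h$.

\begin{theo}\label{flat}
Let $\Lambda,\delta>0$, and suppose that
\begin{gather}
|\Rm|\le\Lambda,\qquad |\nabla\Rm|\le\Lambda,\qquad |\nabla-\nabla^h|\le\Lambda,\label{h1}\\
e^{-\delta}h\le g\le e^{\delta}h,\qquad \Ric\ge-\delta g,\qquad \conj(h)\ge1/\delta.\label{h2}
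\end{gather}
Then $|\Rm|\le C(n,\Lambda)\,\delta^{1/30}$.
\end{theo}

We first recall a lifting argument familiar from Klingenberg's long homotopy lemma.

\begin{lem}\label{lift}
Let $c_s:[-L,L]\to M$, $|s|\le1$, be a homotopy with fixed end points through piecewise smooth curves of $h$-length less than $\conj(h)$. If $c_0$ is an $h$-geodesic, then $\int|c_s'|_h^2\ge\int|c_0'|_h^2$ for all $s$.
\end{lem}

\begin{proof}
In this proof everything refers to $h$. Let $q=c_0(-L)$, and let $B\subset T_qM$ be the open ball of radius $\conj(h)$. By the Gauss lemma, a curve in $B$ starting at $0$ has norm at most the length of its image under $\exp_q$. Hence a partial lift of $c_s$ starting at $0$ stays in a compact subset of $B$, and the whole of $c_s$ lifts to a curve $\tilde c_s$. As $\exp_q|_B$ is a local diffeomorphism, the lifts depend continuously on $s$. Their end points lie in a discrete fibre, so they coincide. Since $\tilde c_0$ is radial,
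\[
\length(c_0)=|\tilde c_0(L)|=|\tilde c_s(L)|\le\length(c_s).
\]
The Cauchy--Schwarz inequality finishes the proof, because $c_0$ has constant speed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
Constants $C$ depend only on $n$ and $\Lambda$. Since $|\Rm|\le\Lambda$, we may assume that $\delta$ is small in terms of $n$ and $\Lambda$. Put
\[
\rho=\delta^{1/30}\le\tfrac12,\qquad L=\rho^{-5}.
\]
Fix orthonormal vectors $v,w$ at a point of $M$. Let $\gamma:[-L,L]\to M$ be the geodesic \emph{of $h$} with $\gamma'(0)=v$. Then $|\gamma'|\le e^\delta\le2$ and $|\nabla_{\gamma'}\gamma'|\le4\Lambda$. Take a $g$-parallel orthonormal frame $E_1,\dots,E_n$ along $\gamma$ with $E_1(0)=w$, and set $k_i=\langle R(E_i,\gamma')\gamma',E_i\rangle$. Writing $K$ for sectional curvature, we have
\begin{equation}\label{k}
k_1(0)=K(v,w),\qquad |k_1'|\le C,\qquad \sum_{i=1}^nk_i=\Ric(\gamma',\gamma')\ge-4\delta .
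\end{equation}

We claim that, for each $i$ and each continuous piecewise smooth function $f$ with $f(\pm L)=0$ and $|f|,|f'|\le2$,
\begin{equation}\label{index}
\int_{-L}^L\big(f'^2-k_if^2\big)\,du\ge-C\rho^5 .
\end{equation}
To see this, use the exponential map \emph{of $g$} to define, for $|s|\le1$,
\[
c_s(u)=\exp_{\gamma(u)}\big(sf(u)E_i(u)\big),\qquad \cE(s)=\int_{-L}^L|\partial_uc_s|^2\,du .
\]
For fixed $u$, the curve $s\mapsto c_s(u)$ is a $g$-geodesic whose velocity $V$ has norm at most $2$. Away from the corners of $f$, the field $J=\partial_uc_s$ satisfies
\[
\nabla_s^2J=-R(J,V)V,\qquad J|_{s=0}=\gamma',\qquad \nabla_sJ|_{s=0}=f'E_i .
\]
Differentiating $|J|^2$ twice gives
\[
\cE''(0)=2\int_{-L}^L\big(f'^2-k_if^2\big)\,du ;
\]
note that this does not require $\gamma$ to be a $g$-geodesic. By Gronwall's inequality, $|J|$ and $|\nabla_sJ|$ are at most $C$ for $|s|\le1$. The Jacobi equation and its $s$-derivative then bound $|\nabla_s^2J|$ and $|\nabla_s^3J|$ as well, by (\ref{h1}). It follows that $|\cE'''|\le CL$, and that each $c_s$ has $h$-length at most $CL=C\delta^{-1/6}<1/\delta$. So Lemma~\ref{lift} applies, and with (\ref{h2}) it yields
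\[
\cE(s)\ge e^{-2\delta}\cE(0)\ge\cE(0)-16L\delta .
\]
By Taylor's formula, for $0<s\le1$,
\[
s^2\cE''(0)\ge\cE(s)+\cE(-s)-2\cE(0)-CLs^3\ge-CL(\delta+s^3).
\]
The choice $s=\rho^{10}$ gives $\cE''(0)\ge-CL\rho^{10}=-C\rho^5$, which is (\ref{index}).

We now test (\ref{index}) with a wide and a narrow tent function,
\[
\phi(u)=1-|u|/L,\qquad \psi(u)=\rho^2\max(\rho-|u|,0).
\]
They satisfy $\int\phi'^2=\int\psi'^2=2\rho^5$ and $\int\psi=\rho^4$. Take $f=\phi+\psi$ for $i=1$ and $f=\phi$ for $i\ge2$, and add the $n$ inequalities. By (\ref{k}),
\[
\int k_1(2\phi\psi+\psi^2)\le\int(\phi'+\psi')^2+(n-1)\int\phi'^2+8L\delta+C\rho^5\le C\rho^5 .
\]
The weight $2\phi\psi+\psi^2$ is nonnegative and supported in $[-\rho,\rho]$. There $\phi\ge\frac12$, so the weight has integral at least $\rho^4$. Hence $k_1\le C\rho$ somewhere in $[-\rho,\rho]$, and $|k_1'|\le C$ gives
\[
K(v,w)\le C\rho .
\]
This holds for every plane. Completing $v,w$ to an orthonormal basis by $e_3,\dots,e_n$, we obtain
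\[
K(v,w)=\Ric(v,v)-\sum_{j\ge3}K(v,e_j)\ge-\delta-C\rho .
\]
Thus $|K|\le C\rho$, and therefore $|\Rm|\le C\rho$.
\end{proof}

\section{Controlling the curvature along the flow}\label{s:flow}

From now on $c$ and $C$ denote positive constants depending only on $n$. We use three basic facts about the Ricci flow on a closed manifold, all of which can be found in \cite{To}.

First, by Hamilton \cite{Ha}, equation (\ref{rf}) has a unique smooth solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\|\Rm(t)\|$ is unbounded as $t\to T_{\max}$.

Second, the evolution equations for the connection and the curvature give
\begin{align}
|\partial_t\nabla^{g(t)}|&\le c\,|\nabla\Ric|,\label{ev1}\\
|\partial_t\Rm|&\le c\,\big(|\nabla^2\Ric|+|\Rm|\,|\Ric|\big),\label{ev2}\\
|(\partial_t-\Delta)\Ric|&\le c\,|\Rm|\,|\Ric|.\label{ev3}
\end{align}
Here (\ref{ev2}) comes from the first variation formula for $\Rm$, before it is rewritten as a heat equation.

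Third, the maximum principle gives the global derivative estimates of Bando and Shi \cite{Ba,Sh}: if $|\Rm|\le A$ on $M\times[t-1/A,t]$, then
\begin{equation}\label{shi}
\|\nabla^k\Rm(t)\|\le C(n,k)\,A^{1+k/2}.
\end{equation}

Let $g(t)$ be the flow of $(M,g_0)\in\mathcal M(n,r_0)$. For $0\le\tau<T_{\max}$ we consider the scale invariant quantity
\[
F(\tau)=\max_{0\le t\le\tau}\sqrt{t\tau}\;\|\Rm(t)\| .
\]
It is continuous in $\tau$, and $F(0)=0$.

\begin{prop}\label{cont}
Let $\epsilon$ be the constant of Lemma~\ref{ric} below. There is $a=a(n)\in(0,\frac1{12}]$ such that $T=ar^2$ satisfies $T<T_{\max}$ and $F(T)<\epsilon$.
\end{prop}

Besides Theorem~\ref{flat}, the proof uses two lemmas. In both, $0<\tau<T_{\max}$.

\begin{lem}\label{ric}
There is $\epsilon=\epsilon(n)\in(0,1]$ such that, if $F(\tau)\le\epsilon$, then for all $s,t\in[0,\tau]$
\begin{equation}\label{equiv}
\|\Ric(t)\|\le\tfrac32,\qquad g(t)\le e^{3|t-s|}g(s).
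\end{equation}
\end{lem}

\begin{lem}\label{back}
If $\tau\le1$ and $F(\tau)\le\epsilon$, then
\begin{gather}
\|\Rm(t)\|\le\|\Rm(\tau)\|+Ct^{-1/2}\qquad(0<t\le\tau),\label{b1}\\
\big|\nabla^{g(\tau)}-\nabla^{g_0}\big|_{g(\tau)}\le C\tau^{1/4}.\label{b2}
\end{gather}
\end{lem}

We postpone their proofs to Section~\ref{s:lem} and complete the main argument.

\begin{proof}[Proof of Proposition~\ref{cont}]
Suppose that $0<\tau<T_{\max}$, $\tau\le r^2$ and $F(\tau)\le\epsilon$. In particular $\|\Rm(t)\|\le1/t$ on $(0,\tau]$. We apply Theorem~\ref{flat} to
\[
g=\tau^{-1}g(\tau),\qquad h=\tau^{-1}g_0,\qquad \delta=3\sqrt\tau/r\ge3\tau .
\]
By scaling, by (\ref{shi}) with $A=2/\tau$, and by (\ref{b2}),
\[
|\Rm(g)|_g\le1,\qquad|\nabla\Rm(g)|_g\le C,\qquad|\nabla^g-\nabla^h|_g\le C\tau^{3/4}.
\]
So (\ref{h1}) holds with $\Lambda=\Lambda(n)$. By (\ref{equiv}) we have $e^{-3\tau}h\le g\le e^{3\tau}h$ and $\Ric(g)\ge-\frac32\tau g$. Since $\conj(h)\ge r/\sqrt\tau$, (\ref{h2}) holds too. We conclude that $\tau\|\Rm(\tau)\|\le C\delta^{1/30}$. Multiplying (\ref{b1}) by $\sqrt{t\tau}$ now gives
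\[
F(\tau)\le\tau\|\Rm(\tau)\|+C\sqrt\tau\le C_0(n)\,(\tau/r^2)^{1/60}.
\]

Choose $a\le\frac1{12}$ with $C_0a^{1/60}<\epsilon$. Then $F$ does not take the value $\epsilon$ on $[0,T]\cap[0,T_{\max})$, so by continuity $F<\epsilon$ there. In particular $t\|\Rm(t)\|\le1$ on this interval, and Hamilton's extension criterion rules out $T_{\max}\le T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{cont} the flow exists on $[0,T]$, and $\|\Rm(t)\|\le(Tt)^{-1/2}$, which is (\ref{t2}). Lemma~\ref{ric} gives (\ref{t3}). It also gives, in the norm of either $g_0$ or $g(t)$,
\[
|g(t)-g_0|\le2\int_0^t|\Ric(s)|\,ds\le3te^{3t}\le3e^{1/4}t\le4t .\qedhere
\]
\end{proof}

\section{Proof of the two lemmas}\label{s:lem}

\begin{proof}[Proof of Lemma~\ref{ric}]
This step follows \cite{DWY}. The Lipschitz function $m(t)=\|\Ric(t)\|$ satisfies
\begin{equation}\label{ode}
m'\le c\,\|\Rm\|\,m\qquad\text{for almost every }t .
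\end{equation}
For the tensor norm this is the maximum principle, since (\ref{ev3}) implies $(\partial_t-\Delta)|\Ric|^2\le C|\Rm|\,|\Ric|^2$.

For the eigenvalue norm, $m(t)$ is the maximum of $\pm\Ric(v,v)/g(t)(v,v)$ over both signs and all $g_0$-unit vectors $v$. Transporting a maximizing $v$ parallelly along the $g(t)$-geodesics through its base point shows that $\pm(\Delta\Ric)(v,v)\le0$. By (\ref{rf}) and (\ref{ev3}), the time derivative of the quotient at $v$ is then at most $C\|\Rm\|\,m$. This derivative equals $m'$ whenever $m'$ exists, so (\ref{ode}) holds in this case too.

Now $m(0)\le1$ and $\int_0^\tau\|\Rm\|\,dt\le2F(\tau)\le2\epsilon$. Hence $m\le e^{2c\epsilon}\le\frac32$ on $[0,\tau]$ if $\epsilon(n)$ is small. It follows that $-3g\le\partial_tg\le3g$, which gives the comparison of the metrics.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{back}]
Every smooth tensor field $S$ on a closed Riemannian $n$-manifold satisfies, in the tensor norm, Landau's inequality \cite{La}
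\begin{equation}\label{landau}
\|\nabla S\|^2\le2n\,\|S\|\,\|\nabla^2S\| .
\end{equation}
Indeed, in a parallel orthonormal frame along a unit speed geodesic, $S$ is a vector valued function on $\mathbb R$. Taylor's formula for $S(\ell)-S(-\ell)$ gives
\[
|S'(0)|\le\frac{\|S\|}{\ell}+\frac\ell2\,\|\nabla^2S\|\qquad\text{for all }\ell>0 .
\]
Optimizing in $\ell$, squaring, and summing over an orthonormal basis of initial directions proves (\ref{landau}). The geodesics need not be embedded, so collapsing plays no role.

Fix $t\in(0,\tau]$ and put $b_k=\|\nabla^k\Ric(t)\|$. Lemma~\ref{ric} gives $b_0\le C$. Since $F(\tau)\le1$, we have $|\Rm|\le2/t$ on $[t/2,t]$, and (\ref{shi}) gives $b_4\le Ct^{-3}$. By (\ref{landau}),
\[
b_2^4\le Cb_1^2b_3^2\le Cb_0b_2^2b_4,\qquad b_1^2\le Cb_0b_2 .
\]
Therefore
\[
\|\nabla^2\Ric(t)\|\le Ct^{-3/2},\qquad\|\nabla\Ric(t)\|\le Ct^{-3/4}.
\]

At each point of $M$, the function $t\mapsto|\Rm(t)|_{g(t)}$ is Lipschitz. The variation of the norm contributes at most $C|\Rm|\,|\Ric|$ to its derivative. So (\ref{ev2}) and $t\le1$ give, for almost every $t$,
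\[
\big|\partial_t|\Rm|\big|\le C\big(t^{-3/2}+t^{-1}\big)\le Ct^{-3/2}.
\]
Integration from $t$ to $\tau$ proves (\ref{b1}). Finally, (\ref{ev1}) and (\ref{equiv}) give $|\partial_t\nabla^{g(t)}|_{g(\tau)}\le Ct^{-3/4}$, and integration from $0$ to $\tau$ proves (\ref{b2}).
\end{proof}

\section{An application}\label{s:app}

\begin{proof}[Proof of Corollary~\ref{aflat}]
By the theorem of Gromov and Ruh \cite{Gro,Ru}, there is $\eta(n)>0$ such that a closed Riemannian $n$-manifold with $\|\Rm\|\diam^2\le\eta(n)$ is diffeomorphic to an infranilmanifold. As in \cite{DWY}, we apply it to the smoothed metric. At $T=ar^2$, Proposition~\ref{cont} and (\ref{equiv}) give
\[
\|\Rm(T)\|\,\diam(g(T))^2\le T^{-1}e^{3T}\diam(g_0)^2\le2d(n)^2/a .
\]
It suffices to take $d(n)=(a\eta(n)/2)^{1/2}$.
\end{proof}

\end{document}
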